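\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ev}{\mathsf e}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Unbounded Focusing of Two Interacting Nonlinear Water Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the coupled nonlinear Schr\"odinger (CNLS) equations for two
crossing deep-water wave trains produce packets of about $3.5$ times the initial
amplitude. We prove that the amplification along a single solution can be
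infinite. For every initial amplitude, and for a set of angles that contains
$\pi/6$ and is dense in two intervals, we give periodic boxes on which each train
alone is modulationally stable, while the pair has smooth global solutions that
start arbitrarily close to the uniform state and focus infinitely many times.
The peaks outgrow any prescribed function $o(\sqrt t)$. Between them the solution
returns arbitrarily close to the uniform state.
\end{abstract}

\maketitle

\section{Introduction}

A freak wave rises out of an orderly sea, stands for a short time far above its
neighbors, and disappears. One way to concentrate energy in this manner is the
modulational instability of a wave train \cite{BF,Zak}. When two trains cross,
their interaction creates instabilities that neither has alone, and it is natural
to ask how high the resulting waves can become.

Roskes \cite{Roskes} and Onorato, Osborne and Serio \cite{OOS} described such a
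sea by two coupled nonlinear Schr\"odinger equations. Shukla et al.\ \cite{Shukla}
treated oblique modulations and computed packets more than three times as high as
the initial waves. Khanal, Mancas and Sajjadi \cite{KMS}, using a spectral method,
found a peak of $3.5$ times the initial amplitude at the angle $\theta=\pi/6$. Both
papers conclude that separately stable waves can focus once they are coupled.
Onorato, Proment and Toffoli \cite{OPT} obtained finite amplification factors from
an integrable reduction, and Abid, Kharif and Francius \cite{AKF} recently
compared the instabilities of the model with those of the Euler equations.
The higher-order breathers of the scalar equation reach $2n+1$ times the
background \cite{AAS}, but each of them is a bounded solution. For a single train,
Martin and Yuen \cite{MY} observed that energy leaks to high modes along an
unbounded instability band.

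Rigorous work on energy transfer has mostly concerned Sobolev norms and elliptic
dispersion. Colliander et al.\ \cite{CKSTT} obtained growth by any finite factor
for the defocusing equation on the torus, and Gr\'ebert, Paturel and Thomann
\cite{GPT} proved beating in a coupled system. Unbounded Sobolev orbits of the
defocusing equation have now been reported \cite{Chen1,Note}, as has infinite-time
concentration for the focusing one \cite{Chen2}. These results do not apply to
crossing seas, whose two dispersion relations are hyperbolic and different. We know
of no earlier smooth periodic solution of the crossing-sea equations whose
amplitude is unbounded.

In this letter we construct such solutions, arbitrarily close at $t=0$ to two
uniform and separately stable trains. They satisfy
\[
\limsup_{t\to\infty}\ t^{-a}\max_{x,y}|A(x,y,t)|=\infty\qquad\text{for every }a<\tfrac12 .
\]
The precise statement is Theorem \ref{main} in Sec.\ III. We choose the box so that
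infinitely many pairs of sidebands are driven by the two carriers at the same rate.
Any $N$ of these pairs can take a fixed share of the energy and give it back, which
produces a peak of height $\sqrt N$ at a time proportional to $N$. The main task
is to add such an event to a solution without disturbing its earlier events.
Building an unbounded orbit by successive small changes of the data is an idea of
Hani \cite{Hani}. We also use the persistence of symmetric homoclinic orbits in
reversible systems \cite{Dev}, and integration backward from $t=\infty$ as in
Merle \cite{Merle}.

\section{Analytical Approach}

We take gravity and the carrier wavenumber equal to one, so that the carriers are
$(\cos\theta,\pm\sin\theta)$. The envelopes obey \cite{OOS,Shukla,KMS}
\begin{align}
i(A_t+C_xA_x+C_yA_y)+\alpha A_{xx}+\beta A_{yy}+\gamma A_{xy}-\xi|A|^2A-2\zeta|B|^2A&=0,\label{A}\\
i(B_t+C_xB_x-C_yB_y)+\alpha B_{xx}+\beta B_{yy}-\gamma B_{xy}-\xi|B|^2B-2\zeta|A|^2B&=0,\label{B}
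\end{align}
where $C_x=\frac12\cos\theta$, $C_y=\frac12\sin\theta$, $\xi=\frac12$, and
\[
\alpha=\tfrac18(2\sin^2\theta-\cos^2\theta),\qquad
\beta=\tfrac18(2\cos^2\theta-\sin^2\theta),\qquad
\gamma=-\tfrac34\sin\theta\cos\theta,
\]
\[
\zeta=\frac{\cos^5\theta+2\cos^4\theta-5\cos^3\theta+2\cos^2\theta+3\cos\theta-2}{2(2-\cos\theta)}.
\]
Call $\theta\in(0,\pi/2)$ \emph{admissible} if $\tau=\tan^2\theta$ is a fraction
whose reduced denominator is an odd prime, $\tau\notin[\frac12,2]$, $\zeta\ne0$ and
$2|\zeta|\ne\xi$. The last two conditions remove finitely many angles. Admissible
angles are thus dense below $\arctan(1/\sqrt2)\approx35.3^\circ$ and above
$\arctan\sqrt2\approx54.7^\circ$. The angle $\pi/6$ is admissible, with
$\tau=1/3$ and $2\zeta/\xi\approx0.82$. We fix an admissible $\theta$ and an
amplitude $A_0>0$.

\subsection{Fourier formulation}

Put $(A,B)=A_0e^{-i(\xi+2\zeta)A_0^2t}(u_A,u_B)$ and measure time in units of
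$1/(2|\zeta|A_0^2)$. Then
\begin{equation}\label{u}
i\partial_tu_A=D_A(-i\nabla)u_A+\big[\chi(|u_A|^2-1)+g(|u_B|^2-1)\big]u_A ,
\end{equation}
together with the equation in which $A$ and $B$ are exchanged. Here
$\chi=\xi/(2|\zeta|)\neq1$, $g=\mathop{\rm sign}\zeta$, and
\[
D_{A,B}(k)=\frac{C_xk_x\pm C_yk_y}{2|\zeta|A_0^2}+q_{A,B}(k),\qquad
q_{A,B}(k)=\frac{\alpha k_x^2+\beta k_y^2\pm\gamma k_xk_y}{2|\zeta|A_0^2}.
\]
The uniform state is $P=(1,1)$. Each component of a solution may be multiplied by a
constant phase. For $R\ge1$ we work in the Banach algebra $\cX_R$ of periodic
functions with norm $\|f\|_R=\sum_k|\hat f(k)|e^{|k|/R}$. Note that
$\|f\|_{C^s}\le C_sR^s\|f\|_R$.

Write \eqref{u} as $\dot u=\cG(u)=\cL(u-P)+Q(u-P)$, where $\cL$ is real-linear and
$Q$ contains the quadratic and cubic terms. The operator $\cL$ acts on the vector
$w_k=\big(\hat u_A(k),\overline{\hat u_A(-k)},\hat u_B(k),\overline{\hat u_B(-k)}\big)$
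by the matrix $\cL_k$, where
\begin{equation}\label{Lk}
i\cL_k=\mathop{\rm diag}\big(D_A(k),-D_A(-k),D_B(k),-D_B(-k)\big)
+\begin{pmatrix}\chi&\chi&g&g\\-\chi&-\chi&-g&-g\\g&g&\chi&\chi\\-g&-g&-\chi&-\chi\end{pmatrix}.
\end{equation}
For $k\ne0$ we identify $w_k$ with the pair of functions that has these Fourier
coefficients and no others.

\subsection{Choice of the periodic box}

The box has sides $L$ and $L\cot\theta$. The constants $q_0$ (large) and
$\sigma_0\le0.1$ (small) are fixed in Lemmas \ref{lin}--\ref{jost}, and depend only
on $\theta$.

\begin{lemma}\label{box}
There is $c(\theta)>0$ such that the following holds for a dense set of
$L\in(0,c(\theta)/A_0)$.

(a) $|q_A(k)|,|q_B(k)|\ge q_0$ for every nonzero wave vector $k$ of the box.

(b) There are $|\sigma|<\sigma_0$, $\Lambda_0>1$ and wave vectors
$k_r=\Lambda_0^rK_*+O(1)$, $r\ge1$, with
\begin{equation}\label{res}
D_A(k_r)+D_B(-k_r)=2(g\sigma-\chi).
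\end{equation}
The vector $K_*$ is parallel to no wave vector of the box, and
$q_A(K_*)=-q_B(K_*)\ne0$.
\end{lemma}

\begin{pf}
For $k=(2\pi/L)(m,n\tan\theta)$ with integers $m,n$ we have
\[
q_{A,B}=\varrho\,(S\mp6\tau mn),\qquad D_A(k)+D_B(-k)=2\varrho\,(S+bn),\qquad
S=(2\tau-1)m^2+\tau(2-\tau)n^2 ,
\]
where $\varrho$ and $b$ are positive multiples of $(LA_0)^{-2}$ and $L$, with
factors depending only on $\theta$. The discriminants of $S\mp6\tau mn$ and of $S$
are $8\tau(\tau+1)^2$ and $4\tau(1-2\tau)(2-\tau)$. Both are positive and contain
the denominator of $\tau$ to the power $-3$, so neither is a rational square. The
three forms therefore vanish at no nonzero integer point. Their values have bounded
denominators, which gives (a).

Let $S(\varsigma,1)=0$. Then $\varsigma$ is irrational, and
$S/n=(2\tau-1)(m-\varsigma n)(m/n+\varsigma)$. By Kronecker's theorem, for any
$b_0>0$ there are integer points with $n\to\infty$ and $S/n\to-b_0$. At such a point,
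with $n$ large, the equation $b+S/n+\chi/(n\varrho(b))=0$ has a root near $b_0$. Any
rational $b$ close enough to this root gives \eqref{res} at that point, with
$|\sigma|<\sigma_0$. The corresponding lengths $L$ are dense.

For rational $b$ the hyperbola $S+bn=\text{const}$ has a rational center $z$. By
Pell's equation, $S$ is preserved by a matrix $U\in SL_2(\mathbb Z)$ with
eigenvalues $\Lambda_0^{\pm1}$, $\Lambda_0>1$. After passing to a power, $U$ fixes
$z$ modulo $\mathbb Z^2$. Hence $z+U^r((m,n)-z)$ are integer points of the
hyperbola, and we take them as $k_r$. The eigendirections of $U$ are the irrational
null directions of $S$, so the nonzero rational vector $(m,n)-z$ has a nonzero
expanding component. This component defines $K_*$. Along it $S=0$ and $mn\ne0$,
which completes (b).
\end{pf}

Set $\lambda=\sqrt{1-\sigma^2}$ and $\Omega_k=D_A(k)+\chi-g\sigma$.

\begin{lemma}\label{lin}
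Let $q_0$ be large enough.

(a) Each train alone is linearly stable: all its sidebands have real frequencies and
remain uniformly bounded.

(b) $\|e^{t\cL}\|\le Ce^{1.1|t|}$ on $\cX_R$, uniformly in $R$.

(c) As $r\to\infty$, suitable eigenvectors of $\cL_{k_r}$ converge to a basis. Two
eigenvalues of $\cL_{k_r}+i\Omega_{k_r}$ tend to $\pm\lambda$. The other two have
real parts tending to $0$ and imaginary parts tending to infinity in modulus.
\end{lemma}

\begin{pf}
The two diagonal $2\times2$ blocks of \eqref{Lk} are the linearizations about the
single trains. For $k\ne0$ each is a real multiple of the identity plus
$\left(\begin{smallmatrix}q+\chi&\chi\\-\chi&-q-\chi\end{smallmatrix}\right)$, with
$q=q_A(k)$ or $q_B(k)$. This matrix has the real eigenvalues
$\pm\sqrt{q(q+2\chi)}$ and is diagonalized by a matrix within $O(1/q_0)$ of the
identity. This proves (a). After that change of basis, the anti-Hermitian part of
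$i\cL_k$ has norm $1+O(1/q_0)$. Since also $\cL_0^2=0$, (b) follows.

For $k=k_r$, the first and fourth diagonal entries of $i\cL_k-\Omega_k$ are
$\pm g\sigma$. The second and third have size comparable to $|k|^2$, and their
difference has size comparable to $|k|$. All couplings except that between
components $1$ and $4$ can therefore be removed, up to $O(1/|k|)$, by a conjugation
within $O(1/|k|)$ of the identity. The remaining block of $\cL_k+i\Omega_k$ is
$-ig\left(\begin{smallmatrix}\sigma&1\\-1&-\sigma\end{smallmatrix}\right)$, with
eigenvalues $\pm\lambda$.
\end{pf}

Let $\Gamma=\{k_r:r\ge r_0\}$ with $r_0$ large. For $k\in\Gamma$, the matrix $\cL_k$
has an eigenvalue $\mu_k$ with $\lambda_k:=-\re\mu_k\in[0.95,1.05]$ and eigenvector
$\ev_k$. Its other eigenvalues have real part at least $-0.1$.

\subsection{The resonant system}

It is convenient to allow time-dependent phases, and so to study
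\begin{equation}\label{gauge}
\dot u=\cG(u)-i\varpi u,\qquad \varpi u=(\varpi_A(t)u_A,\varpi_B(t)u_B),
\end{equation}
with $\varpi_A,\varpi_B$ real. If $u$ solves \eqref{gauge}, then
$e^{i\int\varpi}u$ solves \eqref{u}.

Take $K_1,\dots,K_N\in\Gamma$, and put $\psi_0=0$ and
$\psi_j=K_j\cdot(x,y)-\Omega_{K_j}t$. Substitute
\begin{equation}\label{ansatz}
u_A=\sum_{j=0}^Na_j(t)e^{i\psi_j},\qquad u_B=\sum_{j=0}^Nb_j(t)e^{-i\psi_j}
\end{equation}
in \eqref{gauge}, and project on these same exponentials, treating
$\psi_1,\dots,\psi_N$ as independent angles. By \eqref{res} the result is
\begin{equation}\label{S}
i\dot a_j=\big(d_j+\tilde\varpi_A-\chi|a_j|^2-g|b_j|^2\big)a_j+g\Delta\bar b_j,
\qquad \Delta=\sum_{l=0}^Na_lb_l ,
\end{equation}
with the exchanged equation for $b_j$. Here $d_0=\chi$, $d_j=g\sigma$ for $j\ge1$, and
$\tilde\varpi_A=\varpi_A+2\chi(\sum|a_l|^2-1)+g(\sum|b_l|^2-1)$. We require $a_0$ and
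$b_0$ to be real, which determines $\varpi$.

Let $\nu=1/N$. For a constant $\iota$ of modulus one, put
\begin{equation}\label{base}
a_0=b_0=p=\sqrt{1-I},\qquad a_j=\iota\sqrt\nu\,a,\qquad b_j=\bar\iota\sqrt\nu\,a,
\qquad a=\sqrt I\,e^{i\varphi/2}.
\end{equation}
Then \eqref{S} holds with $\varpi_A=\varpi_B=\varpi^0:=-\chi I-gI\cos\varphi$, provided that
\begin{equation}\label{plane}
\dot I=2gH_\varphi,\qquad\dot\varphi=-2gH_I,\qquad
H=I\big[(1-I)\cos\varphi-\eta I+\sigma\big],\qquad
\eta=\frac{\chi-g+\nu(\chi+g)}{2g}.
\end{equation}
Since $\chi\ne g$, the number $\eta-\sigma$ stays away from zero for small $\nu$ and
$\sigma$. On the level $H=0$ we find
$\dot I^2=4I^2[(1-I)^2-(\eta I-\sigma)^2]$, and hence the homoclinic solution
\begin{equation}\label{hom}
I(t)=\frac{\lambda^2}{1-\eta\sigma+|\eta-\sigma|\cosh2\lambda t},\qquad
(1-I)e^{i\varphi}=\eta I-\sigma-\frac{i\dot I}{2gI}.
\end{equation}
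It is analytic in $\nu$, also at $\nu=0$, and $I(0)$ stays away from $0$ and $1$.
We have $\varphi(0)=0$ or $\pi$, and take $\iota=1$ or $-i$ accordingly. Then every
$a_j,b_j$ is \emph{symmetric}, meaning $f(-t)=\overline{f(t)}$. Denote the
resulting function \eqref{ansatz} by $V^0$. At the origin and at $t=0$, both of its
components have modulus at least $\sqrt{NI(0)}-1$. This is the focusing event.

Let $\cD_\rho$ be the space of smooth functions on $\mathbb R$ all of whose
derivatives are $O(e^{-\rho|t|})$, with the obvious seminorms. From now on
$\lesssim$ means ``bounded up to a factor $CN^C$'', with $C$ independent of $N$ and
$t$. The next lemma says that the event is nondegenerate.

\begin{lemma}\label{solve}
Let $\sigma_0$ be small and $N$ large. Linearize \eqref{S} about
\eqref{base}--\eqref{hom}, and add symmetric forcing terms that lie in $\cD_{1.8}$ for
$j=0$ and in $\cD_{0.9}$ for $j\ge1$. Then there is a symmetric solution with
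$\delta a_j,\delta b_j\in\cD_{0.9}$ for $j\ge1$ and with real
$\delta a_0,\delta b_0,\delta\varpi\in\cD_{1.8}$. Each of its seminorms is
$\lesssim$ a seminorm of the forcing.
\end{lemma}

\begin{pf}
The real parts of the equations with $j=0$ give $\delta\varpi$ algebraically. Write
$\delta a_j=\iota\sqrt\nu\,\tilde a_j$ and $\delta b_j=\bar\iota\sqrt\nu\,\tilde b_j$.
What remains splits into two systems. The first governs $\delta a_0$, $\delta b_0$ and
the means of $\tilde a_j,\tilde b_j$ over $j\ge1$. The second, which is the same for
every $j$, governs the deviations from these means. In both, $N$ enters only
through $\nu$. The coefficients are analytic in $\nu$, continuous in $\sigma$, and
converge like $e^{-0.9t}$ to diagonalizable matrices with eigenvalues
$\lambda,\lambda,-\lambda,-\lambda$, and also $0,0$ in the first system.

On $t\ge0$, the solutions of either system that are $O(e^{-0.9t})$ thus form a
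two-dimensional real affine space. The homogeneous ones are $O(e^{-\lambda t})$ and
are given by a Volterra equation from $+\infty$, so they have a basis analytic in
$\nu$. A solution extends symmetrically exactly when $\iota\tilde a(0)$ and
$\bar\iota\tilde b(0)$ are real. Solvability is therefore governed by two $2\times2$
determinants, analytic in $\nu$ and continuous in $\sigma$. The faster decay of
$\delta a_0,\delta b_0,\delta\varpi$, and the bounds on derivatives, follow from the
equations.

We show that neither determinant vanishes at $\sigma=0$, $\nu=\nu_*=1/N_*$, for a
fixed large integer $N_*$. The same is then true for $|\sigma|\le\sigma_0$. By
analyticity on $[0,\nu_*]$, both determinants are at least $N^{-C}$ in modulus for
large $N$, and the lemma follows.

Consider a symmetric decaying solution without forcing, and write
$\delta a_j=a_jz_j$, $\delta b_j=b_jz_j'$. The $z_j,z_j'$ are bounded and symmetric.
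With $I_j=|a_j|^2$ and $m_j=g\Delta\bar b_j/a_j$, we have $\im m_j=\dot I_j/(2I_j)$ and
\begin{equation}\label{z}
i\dot z_j=\delta\tilde\varpi_A-2I_j(\chi\re z_j+g\re z_j')+m_j(\bar z_j'-z_j)
+g\,\delta\Delta\,\bar b_j/a_j .
\end{equation}
Subtract the corresponding equation for $z_j'$. The imaginary part shows that
$I_j\re(z_j-z_j')$ is constant, hence zero. For $j=0$ this gives $z_0=z_0'$ and then
$\delta\tilde\varpi_A=\delta\tilde\varpi_B$. It follows that $\im(z_j-z_j')$ is
constant. It is also odd, so $z_j=z_j'$ for all $j$.

For $j\ge1$, equation \eqref{hom} with $\sigma=0$ gives
\begin{equation}\label{m}
2m_j=(\chi+g)(1+\nu)I+i\dot I/I .
\end{equation}
Thus $X+iY=z_j-z_l$, with $j,l\ge1$, satisfies
$\dot X=-(\chi+g)(1+\nu)IY$ and $\frac{d}{dt}(IY)=2\nu(\chi+g)I^2X$, so that
\[
\ddot X=-2\nu(1+\nu)(\chi+g)^2I^2X,\qquad\dot X(0)=\dot X(\infty)=0 .
\]
The boundary conditions force $\int_0^\infty I^2X\,dt=0$. But
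$X(t)=X(0)[1+O(\nu(1+t))]$. For small $\nu_*$ we conclude that $X=Y=0$.

All $z_j$ with $j\ge1$ now coincide. The variation of $p^2+I$ is conserved, hence
zero, and $(\delta I,\delta\varphi)$ solves the linearization of \eqref{plane}. The
conserved quantity $H_I\delta I+H_\varphi\delta\varphi$ tends to zero at infinity. At
$t=0$ we have $\delta\varphi=0$ and $H_I=-\cos\varphi(0)\ne0$. Hence $\delta I(0)=0$,
and the solution is trivial.
\end{pf}

Earlier events leave behind decaying sidebands $k\in\Gamma$, and these must pass
through the new event. Linearize \eqref{gauge} about $V^0$ and average over the
angles $\psi_j$. This gives
\begin{equation}\label{passive}
\dot w_k=(\cL_k+\cM(t))w_k .
\end{equation}
The matrix $i(\cL_k+\cM)$ is obtained from \eqref{Lk} by adding
$\varpi^0\mathop{\rm diag}(1,-1,1,-1)$ and multiplying the off-diagonal entries by
$p^2$, except that the entries $(1,4),(3,2)$ are multiplied by $\Delta$ and the
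entries $(4,1),(2,3)$ by $\bar\Delta$. Thus $\cM\in\cD_{1.8}$ is independent of $k$
and analytic in $\nu$. Equation \eqref{passive} has the solution $e^{\mu_kt}h(t)$, where
\begin{equation}\label{volt}
h(t)=\ev_k-\int_t^\infty e^{(\cL_k-\mu_k)(t-t')}\cM(t')h(t')\,dt' .
\end{equation}
The exponential in \eqref{volt} is bounded uniformly in $k$, and it decays like
$e^{-0.85(t'-t)}$ on the other three eigenvectors. Hence $h$ is bounded, and
\begin{equation}\label{has}
h=\ev_k+O(e^{-0.9t})\quad(t\ge0),\qquad h=J_k\ev_k+O(e^{t/2})\quad(t\le0)
\end{equation}
for a number $J_k(\nu)$ that is analytic in $\nu$. The same integral equation solves
\eqref{passive} with a forcing in $e^{\mu_kt}\cD_{0.9}$. The solution has the form
\eqref{has}, without the term $\ev_k$ for $t\ge0$ and with another constant in
place of $J_k$.

\begin{lemma}\label{jost}
If $\sigma_0$ is small and $r_0$ is large, then for each $k\in\Gamma$ we have
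$1/|J_k(1/N)|\lesssim1$ for all large $N$.
\end{lemma}

\begin{pf}
Expand \eqref{volt} in its Neumann series, which converges uniformly in $k$. By
Lemma \ref{lin}(c) and the Riemann--Lebesgue lemma, every term that contains one of
the two rapidly oscillating eigenvalues tends to zero as $|k|\to\infty$. So $J_k$
tends to the corresponding coefficient $J_\infty(\nu,\sigma)$ of the system
\[
i\dot f_1=(g\sigma+\varpi^0)f_1+g\Delta\bar f_2,\qquad
i\dot f_2=(g\sigma+\varpi^0)f_2+g\Delta\bar f_1 .
\]
Suppose that $J_\infty(\nu_*,0)=0$. Then this system has a nonzero solution that is
$O(e^{-|t|})$. One of $f_1+f_2$ and $i(f_1-f_2)$ is a nonzero solution $f$ of
$i\dot f=\varpi^0f+g\Delta\bar f$. Put $f=a(X+iY)$, so that $X$ and $Y$ are bounded.
Since $i\dot a=(\varpi^0-\nu(\chi+g)I)a+g\Delta\bar a$, equation \eqref{m} gives
\[
\dot X=-(\chi+g)IY,\qquad \tfrac{d}{dt}(IY)=-\nu(\chi+g)I^2X,\qquad
\ddot X=\nu(\chi+g)^2I^2X .
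\]
Then $X^2$ is convex and bounded on $\mathbb R$, which forces $X=Y=0$, a
contradiction. By continuity, $J_\infty(\nu_*,\sigma)\ne0$ for $|\sigma|\le\sigma_0$.
Consequently $J_k(\nu_*)\ne0$ for all $k\in\Gamma$ if $r_0$ is large. The analytic
function $J_k$ therefore vanishes at most to finite order at $\nu=0$.
\end{pf}

\subsection{Approximate solutions}

We now restore, to high order, the terms dropped in \eqref{S} and \eqref{passive}.
Let $\Lambda$ be a power of $\Lambda_0$, and choose $K_j\in\Gamma$ with
\[
K_j=\Lambda^{2N+j}K_*+O(1)\quad(1\le j\le N),\qquad R=\Lambda^{3N},\qquad
\epsilon=R^{-2/3}.
\]
All norms below are those of $\cX_R$.

\begin{lemma}\label{app}
Fix a finite set $F\subset\Gamma$ and an integer $M\ge1$, and let $\Lambda$ be large
enough. For all large $N$ there are a real $\varpi(t)$ and trigonometric polynomials
$V(t)$ and $W_k[z](t)$, $k\in F$, real-linear in $z\in\mathbb C$, with the following
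properties.

(a) $\dot V=\cG(V)-i\varpi V+\cE_1+\cE_2$, where $\cE_1$ contains only the wave
vectors $\pm K_j$, and
$\|\cE_1\|\lesssim\epsilon^Me^{-0.9|t|}$, $\|\cE_2\|\lesssim\epsilon^Me^{-1.8|t|}$.

(b) $\|V-V^0\|+|\varpi-\varpi^0|\lesssim\epsilon e^{-0.9|t|}$. Moreover $\varpi$, and
the part of $V-P$ outside the wave vectors $\pm K_j$, are $\lesssim e^{-1.8|t|}$.

(c) $W_k[z]$ solves $\dot W=(\cL+Q'(V-P)-i\varpi)W$ up to an error
$\lesssim|z|\epsilon^Me^{-\lambda_kt-0.9|t|}$. For a number $\tilde J_k$ with
$|\tilde J_k-J_k|\lesssim\epsilon$,
\[
\|W_k[z]-ze^{\mu_kt}\ev_k\|\lesssim|z|e^{-\lambda_kt-0.9t}\quad(t\ge0),\qquad
\|W_k[z]-z\tilde J_ke^{\mu_kt}\ev_k\|\lesssim|z|e^{-\lambda_kt+t/2}\quad(t\le0).
\]
\end{lemma}

\begin{pf}
We use finite sums of modes $f(t)e^{i(k\cdot(x,y)+n\cdot\psi)}$, with
$n\in\mathbb Z^N$ and $k\in\{0\}\cup\pm F$. The number of steps below depends only
on $M$, so $\sum|n_j|\le d$ for some $d=d(M)$. In particular the weights in the
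norm of $\cX_R$ are bounded on all modes that occur.

The frequency mismatch of a mode in the $A$ equation is
\[
D_A\Big(k+\sum n_jK_j\Big)-\sum n_j\Omega_{K_j}
=q_A(K_*)\Lambda^{4N}\Big[\Big(\sum n_j\Lambda^j\Big)^2-\sum n_j\Lambda^{2j}\Big]
+O(\Lambda^{3N}).
\]
The bracket is an integer polynomial in $\Lambda$. It vanishes identically only if
$n$ is zero or a coordinate unit vector: the nonzero entry $n_j$ of highest index
must equal $1$, and a next nonzero entry $n_l$ would leave the term
$2n_l\Lambda^{j+l}$. In all other cases its modulus is at least $\frac12$ once
$\Lambda\ge4d^2$.

If $n$ is the $j$th unit vector and $k\ne0$, the mismatch is
$2\Lambda^{2N+j}q_A(K_*,k)+O(1)$, where $q_A(\cdot,\cdot)$ is the bilinear form. This
coefficient is nonzero, because the direction $q_A$-orthogonal to $k$ is rational.
The $B$ equation is the same with $n$ replaced by $-n$. Call a mode \emph{slow} if
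$n=0$ or if it occurs in \eqref{ansatz}, and \emph{fast} otherwise. We have shown that
every fast mode has mismatch at least $c\Lambda^{2N}=c/\epsilon$ in modulus.

To construct $V$ we use the modes with $k=0$ and symmetric coefficients. The
coefficients of $V-P$ are kept in $\cD_{0.9}$ when $\pm n$ is a unit vector, and in
$\cD_{1.8}$ otherwise, and $\varpi$ is kept in $\cD_{1.8}$. The residual of
\eqref{gauge} then has the same structure, since $\cL$ couples $n$ only to $\pm n$.
Say that such a sum has order $l$ if each seminorm, summed over the modes, is
$\lesssim\epsilon^l$.

The residual of $(V^0,\varpi^0)$ is purely fast and has order $0$. A purely fast
residual of order $l$ is cancelled by dividing each coefficient by its mismatch.
This changes $V$ by a term of order $l+1$. The new residual has order $l+1$, because
time derivatives and cubic terms preserve the order.

Given a residual of order $l\ge1$, we first cancel its slow part by Lemma \ref{solve},
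with a correction of order $l$. Since $V-V^0$ and $\varpi-\varpi^0$ have order $1$, the
slow residual now has order $l+1$, while the fast residual still has order $l$. We
then cancel the fast part as before. Repeating these two steps up to order $M$ proves
(a) and (b), with $\cE_1$ collecting the modes for which $\pm n$ is a unit vector.

For $W_k[z]$ we use the modes with wave vectors $k$ and $-k$ in front of
$n\cdot\psi$, and factor out $ze^{\mu_kt}$ and its conjugate, respectively. We start
from $ze^{\mu_kt}h(t)$, with $h$ from \eqref{volt}. The coefficients of the residual
lie in $\cD_{0.9}$, because $V-P$ and $\varpi$ do and $\cL_k$ is treated exactly. The
fast part of the residual has order $0$ and the slow part has order $1$. The same
iteration applies, with the forced equation \eqref{passive} in place of
Lemma \ref{solve}. Together with \eqref{has} it gives (c).
\end{pf}

\subsection{Adding one focusing event}

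Let $\cS$ be the set of solutions of \eqref{u} on $[0,\infty)$ that, after
multiplication by constant phases, have the form
\begin{equation}\label{class}
u=P+\ell+r,\qquad \ell(t)=\sum_{k\in F}z_ke^{\mu_kt}\ev_k,\qquad
\|r(t)\|_{R_0}\le Ce^{-1.8t},
\end{equation}
for some finite $F\subset\Gamma$ and some $R_0$. In particular $P\in\cS$.

\begin{proposition}\label{step}
Let $u\in\cS$ and let $s\ge1$ be an integer. There is $C_1>0$ such that for every
large $N$ there is $u^N\in\cS$ with the following properties, where $T=C_1N$.

(a) $\|u^N(t)-u(t)\|_{C^s}\to0$ as $N\to\infty$, uniformly on bounded time intervals.

(b) At time $T$, both components of $u^N$ have modulus at least $c\sqrt N$ at the
origin, and $\|\nabla u^N_A\|_{L^2}\ge e^{T/(2s+5)}$.
\end{proposition}

\begin{pf}
We may assume that \eqref{class} holds with no phase factors. Apply Lemma \ref{app}
with $M=9s+18$, and put
\[
T=(2s+4)\log R,\qquad \rho(t)=\exp\big(-1.8t-\tfrac12\max(T-t,0)\big).
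\]
Then $T$ is proportional to $N$ and $\epsilon^M=e^{-3T}$. For $t\ge0$ we have
$\rho\le e^{-T/2}=R^{-s-2}$ and $\dot\rho\le-1.3\rho$. In the rest of the proof
$V,\varpi,\cE_1,\cE_2$ are evaluated at $t-T$, so that the event occurs at time $T$.

\emph{The approximation.} Define
\[
W(t)=\sum_{k\in F}W_k\big[z_ke^{\mu_kT}/\tilde J_k\big](t-T).
\]
By Lemmas \ref{jost} and \ref{app}(c), $\|W-\ell\|\lesssim e^{0.9t}\rho$, and the
error $\cE_3$ in the linear equation for $W$ is $\lesssim\rho$. Also
$\|\cE_2\|\lesssim\rho$.

The term $\cE_1$ decays too slowly, so we remove it by solving
$\dot W_1=\cL W_1-\cE_1$ at the wave vectors $\pm K_j$. Integrate the component along
$\ev_{K_j}$ from $-\infty$ and the other components from $+\infty$. Since
$0.1<0.9<\lambda_{K_j}$, with uniform gaps, this gives
$\|W_1\|\lesssim e^{-3T}e^{-0.9(t-T)}$.

Set $v=V-P$, $w=W+W_1+r$ and $Z=V+w$. Using $\dot r=\cL r+Q(\ell+r)$, we obtain
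\begin{align*}
\dot Z-\cG(Z)+i\varpi Z={}&\cE_2+\cE_3-(Q'(v)-i\varpi)(W_1+r)+\big[Q(\ell+r)-Q(w)\big]\\
&-\big[Q(v+w)-Q(v)-Q'(v)w-Q(w)\big].
\end{align*}
Here $\|v\|+|\varpi|\lesssim e^{-0.9|t-T|}$ and $\|w\|\lesssim e^{-0.9t}$. The third
term is therefore $\lesssim\rho$. The first bracket is
$\lesssim e^{-0.9t}\|W-\ell+W_1\|\lesssim\rho$, and the second is
$\lesssim\|v\|\,\|w\|^2\lesssim\rho$. So the whole residual is $\lesssim\rho$ for
$t\ge0$.

\emph{The correction.} We have $Z-P=v+(u-P)+(W-\ell+W_1)$. The last term is
$\lesssim R^{-s-2}e^{-0.4t}$. By \eqref{base} and Lemma \ref{app}(b),
$\|v\|\le C_0\sqrt Ne^{-0.9|t-T|}$ for large $N$, with $C_0$ independent of $\Lambda$.
Hence the integral of $\|Q'(Z-P)\|+|\varpi|$ over $[0,\infty)$ is at most a constant
times $N$, for large $N$. By Lemma \ref{lin}(b) and Gronwall's inequality, the
linearization of \eqref{gauge} about $Z$ has a propagator with
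\[
\|\mathcal U(t,t')\|\le Ce^{C_2N}e^{1.1(t'-t)},\qquad0\le t\le t',
\]
where $C_2$ is independent of $\Lambda$. We fix $\Lambda$ so large that also
$e^{C_2N}\le R^{1/4}$.

We seek an exact solution $Z+E$ of \eqref{gauge} by writing Duhamel's formula for $E$
from $t=\infty$. The source consists of the residual and of terms
$\lesssim\|E\|^2$ for $\|E\|\le1$. Moreover
\[
\int_t^\infty e^{1.1(t'-t)}\rho(t')\,dt'\le5\rho(t).
\]
In the norm $\sup_{t\ge0}\|E\|/\rho$, the Duhamel map thus sends $0$ to a point of size
$\lesssim R^{1/4}$. On the ball of radius $R^{1/2}$ its Lipschitz constant is
$\lesssim R^{3/4}R^{-s-2}$. As $R$ is exponential in $N$, the map is a contraction of
this ball for large $N$. Its fixed point satisfies
\[
\|E(t)\|\le R^{1/2}\rho(t)\le R^{-s-3/2}.
\]
Then $u^N=\exp\big(i\int_0^t\varpi\big)(Z+E)$ solves \eqref{u} on $[0,\infty)$.

\emph{The conclusions.} On a bounded time interval,
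$\|u^N-u\|\lesssim R^{-s-3/2}$. Multiplying by $R^s$ proves (a).

At $t=T$ we have $\|Z+E-V^0(0)\|\lesssim\epsilon$. The size of $V^0$ at the origin
gives the first part of (b). The Fourier coefficient of $u_A^N$ at $K_N$ has modulus at
least $c/\sqrt N$, and $|K_N|\ge cR$. This gives the second part.

Finally, fix $N$ and let $t\to\infty$. The phase $\int_0^t\varpi$ converges with error
$O(e^{-1.8t})$, and we divide out its limit. Then $u^N-P=O(e^{-0.9t})$, and its part
outside the wave vectors $\pm k$, $k\in F\cup\{K_1,\dots,K_N\}$, is $O(e^{-1.8t})$.
For each of these finitely many $k$, equation \eqref{u} reads
$\dot w_k=\cL_kw_k+O(e^{-1.8t})$. The only eigenvalue of $\cL_k$ with real part below
$-0.1$ is $\mu_k$. Hence $w_k$ is a multiple of $e^{\mu_kt}\ev_k$ up to
$O(e^{-1.8t})$, and $u^N\in\cS$.
\end{pf}

\section{Results}

Repeating Proposition \ref{step} yields our main result, which we state in the
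original variables.

\begin{theorem}\label{main}
Let $\theta$ be admissible and let $A_0>0$. For a dense set of
$L\in(0,c(\theta)/A_0)$, the following holds on the periodic box with sides $L$ and
$L\cot\theta$.

Each uniform train of amplitude $A_0$ is, by itself, linearly stable to all
sidebands. However, let $\delta>0$, let $s_0\ge1$ be an integer, and let $f$ and
$\Phi$ be any positive functions with $f(t)=o(\sqrt t)$ and $\log\Phi(t)=o(t)$ as
$t\to\infty$. Then \eqref{A}--\eqref{B} have a $C^\infty$ solution for all $t\ge0$,
and there are times $T_1<T_1'<T_2<T_2'<\dots\to\infty$, such that:

(i) $\|A(\cdot,0)-A_0\|_{C^{s_0}}+\|B(\cdot,0)-A_0\|_{C^{s_0}}\le\delta$;

(ii) $|A(0,0,T_j)|$ and $|B(0,0,T_j)|$ are at least $j\,(1+f(T_j))$;

(iii) $\|\nabla A(\cdot,T_j)\|_{L^2}\ge\Phi(T_j)$;

(iv) for every $s$, the $C^s$ distance of $A(\cdot,T_j')$ and of $B(\cdot,T_j')$ from
the constants of modulus $A_0$ tends to zero as $j\to\infty$.
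\end{theorem}

\begin{pf}
Choose the box by Lemma \ref{box}. The stability of each train is Lemma \ref{lin}(a).
The passage to \eqref{u} rescales time and amplitude by constants, which can be
absorbed in $\delta$, $f$ and $\Phi$, so we work with \eqref{u}. Assume $\delta\le1$.

Let $u^{(0)}=P$ and $T_0'=0$. Given $u^{(j-1)}\in\cS$ and $T'_{j-1}$, apply
Proposition \ref{step} with $s=s_0+j$. The constant $C_1$ is fixed before $N$ is
chosen, so $f(C_1N)=o(\sqrt N)$. We can therefore take $N$ so large that the new
solution $u^{(j)}$ and the time $T_j=C_1N$ have three properties:
\begin{itemize}
\item $T_j>T'_{j-1}+1$;
\item $\|u^{(j)}-u^{(j-1)}\|_{C^{s_0+j}}\le2^{-j}\delta$ on $[0,T'_{j-1}]$;
\item $u^{(j)}$ satisfies (ii) and (iii) at time $T_j$ with a margin that absorbs any
change of size $1$ in $C^1$.
\end{itemize}
Since $u^{(j)}\in\cS$, there is $T_j'>T_j$ at which $u^{(j)}$ is within $2^{-j}$ in
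$C^{s_0+j}$ of a pair of constants of modulus one.

The sequence $u^{(j)}$ converges in every $C^s$, uniformly on bounded time intervals.
Its limit is a smooth solution for all $t\ge0$. On $[0,T_j']$ the limit differs from
$u^{(j)}$ by at most $2^{-j}\delta$ in $C^{s_0+j}$. This gives (i)--(iv).
\end{pf}

The choice $f(t)=\sqrt t/\log(2+t)$ gives the growth rate announced in the
Introduction. The theorem includes the angle $\theta=\pi/6$ and the steepness
$A_0=0.1$ of \cite{KMS}, although on rectangular boxes different from the one used
there. For these parameters the factor $3.5$ is exceeded by an arbitrary amount, on a
fixed box and along one solution. The energies $\int|A|^2$ and $\int|B|^2$, which
\cite{KMS} monitors as a test of stability, are constant along this solution. They
therefore give no warning of the focusing.

The result has limits. The initial perturbations are specially prepared, and we make
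no claim about random noise. The wave numbers $K_j$ tend to infinity, beyond the
narrow band in which the CNLS equations approximate water waves, so the theorem
concerns the model and not the Euler equations. We do not know whether the exponent
$\frac12$ is optimal. For angles between $35.3^\circ$ and $54.7^\circ$ the resonance
curve \eqref{res} is bounded, and our construction does not apply.

To conclude, two crossing wave trains that are separately stable can focus without
bound in the CNLS equations. An arbitrarily small smooth perturbation can produce an
infinite sequence of freak waves, with heights growing almost like $\sqrt t$,
separated by moments at which the sea is almost exactly uniform again.

\end{document}
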